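\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\co}{\mathsf{c}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\BCon}{BCon}
\DeclareMathOperator{\TF}{TF}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ST}{ST}

\newtheorem{theorem}{Theorem}[section]
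\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the classification of smoothable compactified Jacobians of nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compactified Jacobians, nodal curves, tropical Jacobians.}
\subjclass[2020]{14H40, 14H10, 14D22}

\begin{abstract}
A theorem of Fava, Pagani and Viviani says that a compactified Jacobian stack of a nodal curve extends properly over every one-parameter smoothing exactly when it is cut out by a V-stability condition.

We give a short proof of both implications. We encode a compactified Jacobian in a periodic union of unit cubes, compare volumes in the tropical Jacobian, and slide points along cycles of the dual graph. The proof also shows that it suffices to test a single smoothing, which answers a question of the same authors.
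\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new and shorter route to the answer, found by Fava--Pagani--Viviani \cite{FPV2}, to the following

\smallskip
\textbf{Question:} Which moduli stacks of sheaves on a nodal curve are limits of Jacobians of smooth curves?
\smallskip

To make this precise, fix a connected projective nodal curve $X$ over $k=\ov k$ and an integer $d$, and put $\chi:=d+\chi(\O_X)$. Let $\TF^d_X$ be the stack of torsion-free sheaves of rank $1$ and degree $d$ on $X$. A \textbf{compactified Jacobian stack} is an open substack $\ov\J^d_X\subseteq\TF_X^d$ with a proper good moduli space. A \emph{one-parameter smoothing} $\X/\Delta$ is a flat projective family over the spectrum of a discrete valuation ring (DVR), with special fiber $X$ and smooth generic fiber $\X_\eta$. Adding the stack of degree-$d$ line bundles on $\X_\eta$, we get an open substack
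\[
\ov\J^d_\X:=\ov\J^d_X\cup\J^d_{\X_\eta}\subseteq \TF^d_{\X/\Delta}.
\]
The Question asks when $\ov\J^d_\X$ has a good moduli space that is proper over $\Delta$.

The classical solutions come from polarizations \cite{OS,Sim,Cap,Est}. The \emph{fine} solutions, those containing only simple sheaves, were classified by Pagani--Tommasi \cite{PT2} and Viviani \cite{Viv}. The general case is the subject of \cite{FPV1,FPV2}.

\subsection*{The results}

Let $\BCon(X)$ be the set of subcurves $Y$ such that $Y$ and $Y^\co:=\ov{X\setminus Y}$ are both nonempty and connected. A \emph{triangle} is a triple $(Y_1,Y_2,Y_3)$ in $\BCon(X)$ that partitions the components of $X$. Following \cite{FPV1}, a \textbf{V-stability condition} of characteristic $\chi$ is a function $\s:\BCon(X)\to\ZZ$ with two properties.
\begin{enumerate}
\item The number $\theta_Y:=\s_Y+\s_{Y^\co}-\chi$ is always $0$ or $1$. When it is $0$, one calls $Y$ \emph{degenerate}.
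\item Each triangle has zero, one or three degenerate members, and $\s_{Y_1}+\s_{Y_2}+\s_{Y_3}-\chi$ lies accordingly in $\{1,2\}$, $\{1\}$ or $\{0\}$.
\end{enumerate}
Writing $I_Y$ for $I|_Y$ modulo torsion, one sets
\[
\ov\J_X(\s):=\{I\in\TF^d_X:\ \chi(I_Y)\geq\s_Y\text{ for all }Y\in\BCon(X)\}.
\]

\begin{theoremalpha}\label{ThmA}(see Theorems \ref{T:V-smooth} and \ref{T:smooth-V})
For any V-stability condition $\s$ of characteristic $\chi$, the locus $\ov\J_X(\s)$ is a compactified Jacobian stack, and it determines $\s$. For a compactified Jacobian stack $\ov\J^d_X$, the following are equivalent:
\begin{enumerate}
\item $\ov\J^d_X=\ov\J_X(\s)$ for a V-stability condition $\s$;
\item for every one-parameter smoothing, $\ov\J^d_\X$ has a good moduli space proper over $\Delta$;
\item for some one-parameter smoothing, $\ov\J^d_\X$ has a good moduli space proper over $\Delta$.
\end{enumerate}
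\end{theoremalpha}

The equivalence (1)$\Leftrightarrow$(2) is \cite[Thm.~A]{FPV2}, and (2)$\Rightarrow$(3) holds because nodal curves can be smoothed. The implication (3)$\Rightarrow$(1) was known in the fine case \cite{PT2,Viv}. In general it answers the second open question of \cite{FPV2}, which is raised again in \cite[Sec.~2]{FPV3}.

Here is how the proof goes. A compactified Jacobian stack corresponds to a periodic union $\Sigma$ of unit cubes in $\RR^E$, where $E$ is the set of nodes. For a spanning tree $T$ of the dual graph, the sheaves that are non-free at all nodes outside $T$ form a slice $\Sigma_T$. Two arguments do the work.
\begin{itemize}
\item \emph{Volume} (Proposition \ref{P:volume}). Under a separatedness assumption, the maximal cubes of the slices give disjoint boxes in the tropical Jacobian. One box for each tree already fills the whole volume. So if no slice is empty, then each slice is a single cube, and each line bundle on $\X_\eta$ has a limit. The first conclusion serves (3)$\Rightarrow$(1), and the second serves (1)$\Rightarrow$(2).
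\item \emph{Sliding} (Lemma \ref{L:slide}). The minimum $\s_Y$ of $\chi(I_Y)$ on $\ov\J^d_X$ is attained on $\Sigma_T$ for every tree $T$ with a single edge from $Y$ to $Y^\co$. The axioms for $\s$ can then be read off at the centers of the cubes $\Sigma_T$.
\end{itemize}
They replace the PT-assignments, the break divisor sets, the deletion--contraction inductions and the forest version of Kirchhoff's theorem in \cite{FPV2}, as well as the semistable reduction algorithm in \cite{FPV1}. We use no result of those papers. Beyond textbook material, the inputs are the general theory of good moduli spaces (Fact \ref{F:gms}) and the classical stratification of $\TF^d_X$ (Fact \ref{F:orbits}).

Several ideas come from earlier work. The cubical picture goes back to Oda--Seshadri \cite{OS}. The tiling of the tropical Jacobian by one box per spanning tree, and its relation with Kirchhoff's theorem, are in An--Baker--Kuperberg--Shokrieh \cite{ABKS}; see \cite{AP,CPS} for the tilings given by polarizations. Breaking ties with a root vertex is Esteves' quasistability \cite{Est}. Recovering a compactified Jacobian from spanning trees, with the help of a Kirchhoff count, is the strategy of \cite{PT2,Viv}. The statements in Section \ref{Sec:V} have counterparts in \cite{Viv,FPV1,FPV2}, and the criteria of \cite{AHLH} were applied to V-stability in \cite{FPV1}. A different polyhedral view of V-stability conditions is developed by Crepeau \cite{Cre}.

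\subsection*{Open questions}
\begin{enumerate}
\item Our argument needs the singularities to be nodes. It leaves untouched the question, asked in \cite{FPV2}, of extending Theorem \ref{ThmA} to other reduced curves.
\item A second theorem of \cite{FPV2} counts the orbits in connected compactified Jacobians, smoothable or not. We neither use nor reprove it. In view of Section \ref{Sec:Ex}, what form should its lower bound take without smoothability?
\end{enumerate}

\subsection*{Outline of the paper}
Sections \ref{Sec:V} and \ref{Sec:PC} are combinatorial. The first attaches a union of cubes to a V-stability condition, and the second goes in the opposite direction. Section \ref{Sec:cJ} translates between cubes and sheaves and proves Theorem \ref{ThmA}. Section \ref{Sec:Ex} contains an example, on which nothing else depends.

\section{V-stability conditions on graphs}\label{Sec:V}

\subsection{Notation on graphs}\label{Sub:not}

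Let $\Gamma=(V,E)$ be a finite connected graph, possibly with loops and multiple edges. An oriented edge $e$ has source $s(e)$, target $t(e)$ and opposite $\ov e$. For $W\subseteq V$, let $\Gamma[W]$ be the induced subgraph and $\out(W)$ the set of oriented edges from $W$ to $W^\co:=V\setminus W$. We define $\BCon(\Gamma)$, triangles and V-stability conditions as for curves, with sets of vertices in place of subcurves.

For a connected spanning subgraph $G$ we have $\BCon(G)\subseteq\BCon(\Gamma)$. If $T$ is a spanning tree, then $\BCon(T)$ consists of the sets $Y_e$, where $e$ is an oriented edge of $T$ and $Y_e$ is the component of $T\setminus e$ containing $s(e)$. Every $Y\in\BCon(\Gamma)$ arises in this way: join spanning trees of $\Gamma[Y]$ and $\Gamma[Y^\co]$ by an edge.

Let $C$ be the space of \emph{chains}, that is, of real functions $c$ on oriented edges with $c_{\ov e}=-c_e$. A reference orientation identifies $C$ with $\RR^E$. We regard an oriented edge as a unit vector in $C$, and an oriented cycle or a set $\out(W)$ as the sum of its edges. For $c\in C$ and $g\in\RR^V$ put
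\[
(\partial c)_v:=\sum_{s(e)=v}c_e,\qquad (\delta g)_e:=g(t(e))-g(s(e)),\qquad H:=\ZZ^E\cap\ker\partial .
\]
Recall that $\delta(\RR^V)=H^\perp$ and that $\partial(\ZZ^E)$ consists of the integer vectors with sum $0$. For a spanning tree $T$, the map $\partial$ is injective on $\RR^T$, and the projection $H\to\ZZ^{E\setminus T}$ is an isomorphism sending the fundamental cycles to the standard basis.

A \emph{cube} is a product of sets $\{n\}$ and $[n,n+1]$ with $n\in\ZZ$. A \emph{cell} is the relative interior of a cube. An edge $e$ is \emph{free} for $c$ if $c_e\in\ZZ$. The letter $\epsilon$ always stands for a sufficiently small positive number.

\begin{definition}
A \textbf{periodic complex} is a nonempty $H$-invariant union of cubes $\Sigma\subseteq C$ with finitely many cubes modulo $H$; the finiteness means that $\partial$ is bounded on $\Sigma$. For a spanning tree $T$, let $C_T:=\RR^T\times\{1/2\}^{E\setminus T}\subseteq C$. The \emph{slice} $\Sigma_T:=\Sigma\cap C_T$ is viewed as a finite union of cubes in $\RR^T$.
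\end{definition}

Note that a cell whose free edges all lie in $T$ has an $H$-translate that meets $C_T$.

Fix integers $b_v$ with $\sum_v b_v-|E|=\chi$, and set $\mu_v(c):=b_v+\sum_{s(e)=v}\lfloor c_e\rfloor$. For $W\subseteq V$ define
\begin{equation}\label{E:chi}
\chi_W(c):=\sum_{v\in W}\mu_v(c)-\#\{\text{free edges in }\Gamma[W]\}
=\sum_{v\in W}b_v-|E(\Gamma[W])|+\sum_{e\in\out(W)}\lfloor c_e\rfloor .
\end{equation}
This function is $H$-invariant, constant on cells and upper semicontinuous. On $C_T$, the function $\chi_{Y_e}$ is $\lfloor c_e\rfloor$ plus a constant. For any two chains we have
\begin{equation}\label{E:cut}
\chi_W(c)+\chi_{W^\co}(c')-\chi=\sum_{e\in\out(W)}\big(1+\lfloor c_e\rfloor-\lceil c'_e\rceil\big).
\end{equation}
For $c=c'$, this is the number of free edges in $\out(W)$. Hence, if $(Y_1,Y_2,Y_3)$ is a triangle and no free edge joins $Y_1$ to $Y_2$, then
\begin{equation}\label{E:add}
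\chi_{Y_3^\co}(c)=\chi_{Y_1}(c)+\chi_{Y_2}(c),\qquad \chi_{Y_3}(c)+\chi=\chi_{Y_1^\co}(c)+\chi_{Y_2^\co}(c).
\end{equation}

\subsection{The semistable chains}

We first put the triangle axiom in a form that matches \eqref{E:add}.

\begin{lemma}\label{L:axiom}
A function $\s:\BCon(\Gamma)\to\ZZ$ with all $\theta_Y\in\{0,1\}$ is a V-stability condition if and only if every triangle satisfies
\begin{equation}\label{E:tri}
\s_{Y_3^\co}\leq\s_{Y_1}+\s_{Y_2},\qquad \s_{Y_3}+\chi\leq\s_{Y_1^\co}+\s_{Y_2^\co}.
\end{equation}
\end{lemma}
\begin{proof}
With $\sigma:=\sum_i\s_{Y_i}-\chi$, the inequalities read $\theta_{Y_3}\leq\sigma\leq\theta_{Y_1}+\theta_{Y_2}$. Impose them for all orderings of the triangle. If it has $0$, $1$, $2$ or $3$ degenerate members, the set of solutions $\sigma$ is respectively $\{1,2\}$, $\{1\}$, $\emptyset$ or $\{0\}$.
\end{proof}

For the rest of this section, $\s$ is a V-stability condition. A chain $c$ is \emph{semistable at} $Y\in\BCon(\Gamma)$ if $\chi_Y(c)\geq\s_Y$. Let $\Sigma(\s)$ be the set of chains that are semistable at every $Y$. Comparing \eqref{E:add} with \eqref{E:tri} gives the following rule.
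\begin{itemize}
\item[($\star$)] Let $(Y_1,Y_2,Y_3)$ be a triangle with no free edge between $Y_1$ and $Y_2$. Semistability at $Y_1$ and $Y_2$ implies semistability at $Y_3^\co$. Semistability at $Y_1^\co$ and $Y_2^\co$ implies semistability at $Y_3$.
\end{itemize}

\begin{lemma}\label{L:test}
Let $G$ be a connected spanning subgraph containing all the free edges of $c$. If $c$ is semistable at every element of $\BCon(G)$, then $c\in\Sigma(\s)$.
\end{lemma}
\begin{proof}
For $Y\in\BCon(\Gamma)$, we prove semistability at $Y$ and $Y^\co$ by induction on the number $n(Y)$ of edges of $G$ between them. If $Y\notin\BCon(G)$, we may assume that $G[Y]$ is disconnected. Contract the components of $G[Y]$ in $\Gamma[Y]$ and take a leaf of a spanning tree of the result. This splits $Y$ into two sets $Y_1,Y_2$ that are connected in $\Gamma$ and not joined by any edge of $G$. Since $G$ is connected, it joins each of them to $Y^\co$. So $(Y_1,Y_2,Y^\co)$ is a triangle and $n(Y_i)<n(Y)$. Now apply ($\star$).
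\end{proof}

\begin{lemma}\label{L:cut}
Let $c,c'\in\Sigma(\s)$ and $W\subseteq V$. Then $\chi_W(c)+\chi_{W^\co}(c')\geq\chi$. If equality holds, then $c+\epsilon\out(W)\in\Sigma(\s)$.
\end{lemma}
\begin{proof}
The set $\out(W)$ is a disjoint union of sets $\out(Y)$ with $Y\in\BCon(\Gamma)$: for each component $W'$ of $\Gamma[W]$, let $Y^\co$ run over the components of $\Gamma[V\setminus W']$. By \eqref{E:cut},
\[
\chi_W(c)+\chi_{W^\co}(c')-\chi=\sum_Y\big(\chi_Y(c)+\chi_{Y^\co}(c')-\chi\big)\geq\sum_Y\theta_Y\geq0 .
\]
If equality holds, then each $Y$ is degenerate and $\chi_Y(c)=\s_Y$. The sets $\out(Y)$ involve different edges, so we can move along them one at a time. Thus it suffices to show that $a:=c+\epsilon\out(Y)$ lies in $\Sigma(\s)$ for one such $Y$.

No edge between $Y$ and $Y^\co$ is free for $a$, so $\chi_{Y^\co}(a)=\chi-\s_Y=\s_{Y^\co}$. Also $\chi_Z(a)=\chi_Z(c)$ unless an edge joins $Z\setminus Y$ to $Y\setminus Z$. In particular, $a$ is semistable at $Y^\co$ and at each $Z\in\BCon(\Gamma)$ with $Z\subseteq Y$ or $Z\supseteq Y$.

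Let $G$ consist of $\Gamma[Y]$, $\Gamma[Y^\co]$ and one edge between them. By Lemma \ref{L:test}, it remains to treat those $Z\in\BCon(G)$, other than $Y^\co$, for which an edge of $\Gamma$ joins $Z\setminus Y$ to $Y\setminus Z$. By the shape of $G$, there is a nonempty connected set $Z'$ such that
\[
Z=Y^\co\sqcup Z'\ \text{ with }Z'\subsetneq Y,\qquad\text{or}\qquad Z^\co=Y\sqcup Z'\ \text{ with }Z'\subsetneq Y^\co .
\]
The edge from $Z\setminus Y$ to $Y\setminus Z$ makes the complement of $Z'$ connected. Apply the first part of ($\star$) to $(Y^\co,Z',Z^\co)$ in the first case, and the second part to $(Y,Z',Z)$ in the second.
\end{proof}

\begin{corollary}\label{C:Sigma-s}
The set $\Sigma(\s)$ is a periodic complex with nonempty slices, and $\s_Y=\min_{\Sigma(\s)}\chi_Y$ for all $Y\in\BCon(\Gamma)$.
\end{corollary}
\begin{proof}
Orient a spanning tree $T$ in any way. Choose $c'\in C_T$ with $c'_e\in\ZZ$ and $\chi_{Y_e}(c')=\s_{Y_e}$ for all $e$ in this orientation. Then $\chi_{Y_e^\co}(c')=\chi+1-\s_{Y_e}\geq\s_{Y_e^\co}$, so $c'\in\Sigma(\s)$ by Lemma \ref{L:test}. This proves that the slices are nonempty, and gives the formula for $\s_Y$.

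The set $\Sigma(\s)$ is a closed $H$-invariant union of cells. By Lemma \ref{L:cut}, each $\chi_{\{v\}}(c)$ is bounded below on it, hence so is each $(\partial c)_v$. Since $\sum_v(\partial c)_v=0$, the map $\partial$ is bounded on $\Sigma(\s)$.
\end{proof}

\section{Periodic complexes}\label{Sec:PC}

Fix positive integers $\ell=(\ell_e)_{e\in E}$. Two chains are \emph{$\ell$-equivalent} if they differ by $\delta g/\ell:=((\delta g)_e/\ell_e)_e$ for some $g\in\RR^V$. The conditions below reflect the valuative criteria, the first two for a smoothing and the third for the nodal curve itself.

\begin{definition}
A periodic complex $\Sigma$ is:
\begin{enumerate}
\item \emph{$\ell$-separated} if any two $\ell$-equivalent points of $\Sigma$ lie in a common cube of $\Sigma$;
\item \emph{$\ell$-complete} if every chain is $\ell$-equivalent to a point of $\Sigma$;
\item \emph{movable} if, for each $c\in\Sigma$, each oriented cycle contains an edge $e$ with $c+\epsilon e\in\Sigma$.
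\end{enumerate}
\end{definition}

\subsection{A consequence of Kirchhoff's theorem}

\begin{proposition}\label{P:volume}
Let $\Sigma$ be an $\ell$-separated periodic complex with nonempty slices. Then each slice is a single cube, and $\Sigma$ is $\ell$-complete.
\end{proposition}
\begin{proof}
\underline{Step I:} the maximal cubes of a slice $\Sigma_T$ are pairwise disjoint.

Suppose that two of them, $Q$ and $Q'$, meet. Choose points $c,c'\in C_T$ in their relative interiors, very close to each other. There is a $g$ with $\delta g/\ell=c'-c$ on $T$, and $\delta g$ is then small on every edge. So $c+\delta g/\ell$ lies in the cell of $c'$. By separatedness, some cube of $\Sigma$ contains $c$ and $c'$. Its slice contains $Q$ and $Q'$, so $Q=Q'$.

\smallskip
Fix a vertex $v_0$ and orient every spanning tree away from $v_0$. For a maximal cube $Q$ of $\Sigma_T$, let $q$ be its vertex with the largest coordinates in this orientation, and put
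\[
P_{T,Q}:=\{q\}\times(0,1)^{E\setminus T}\subseteq\Sigma .
\]
The cells $P_{T,Q}+z$ with $z\in H$ are pairwise disjoint. Indeed, the free edges determine $T$, the other coordinates determine $z$, and $q$ determines $Q$.

\smallskip
\underline{Step II:} no two distinct points in the union of these cells are $\ell$-equivalent.

Let $c$ and $c'=c+\delta g/\ell$ lie in the union. After a translation, $c\in P_{T,Q}$. By separatedness and Step I, $c'$ lies in $Q\times[0,1]^{E\setminus T}$. Hence $\delta g\leq0$ along $T$, and so $g\leq g(v_0)$. Exchanging $c$ and $c'$ gives $g\geq g(v_0)$. Thus $c=c'$.

\smallskip
\underline{Step III:} comparison of volumes.

Define $h:C\to\Hom(H,\RR)$ by $h(c)(z)=\sum_{e\in E}\ell_ec_ez_e$. Its fibers are the $\ell$-equivalence classes. By Step II, the disjoint union of the $P_{T,Q}$ injects into the torus $\Hom(H,\RR)/h(H)$, which is the tropical Jacobian. Normalize volumes so that $\Hom(H,\ZZ)$ has covolume $1$, and put $\lambda_T:=\prod_{e\notin T}\ell_e$.

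In the coordinates given by the fundamental cycles of $T$, the set $h(P_{T,Q})$ is a box with sides $\ell_e$ for $e\notin T$. So it has volume $\lambda_T$. The torus has volume $\det(M\operatorname{diag}(\ell)M^t)$, where the rows of $M$ are a basis of $H$. A maximal minor of $M$ is $\pm1$ if the omitted edges form a spanning tree. Otherwise they contain a cycle, and the minor is $0$. By the Cauchy--Binet formula, the torus has volume $\sum_T\lambda_T$; this is Kirchhoff's theorem in the form of \cite{ABKS}.

If $\Sigma_T$ has $n_T\geq1$ maximal cubes, we conclude that
\[
\sum_Tn_T\lambda_T\leq\sum_T\lambda_T .
\]
So every $n_T$ is $1$, and the image of $\Sigma$ in the torus has full measure. This image is compact, so it is the whole torus. As $\Sigma$ is $H$-invariant, it is $\ell$-complete.
\end{proof}

\subsection{From periodic complexes to V-stability conditions}

\begin{lemma}\label{L:slide}
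Let $\Sigma$ be a movable periodic complex and $T$ a spanning tree. Let $Y\subseteq V$ be joined to $Y^\co$ by at most one edge of $T$. Then the minimum of $\chi_Y$ on $\Sigma$ is attained on $\Sigma_T$. In particular (take $Y=V$), the slice $\Sigma_T$ is nonempty.
\end{lemma}
\begin{proof}
Among the points of $\Sigma$ minimizing $\chi_Y$, choose $c$ with the fewest free edges outside $T$. It is enough to show that there are none. Suppose that $f\notin T$ is free. Orient $f$ so that it does not go from $Y^\co$ to $Y$, and let $\gamma=f+e_1+\dots+e_r$ be its fundamental cycle. No $e_i$ lies in $\out(Y)$, because $\gamma$ would then have no edge by which to return to $Y$.

So all the points of $\Sigma$ of the form $c+\sum a_ie_i$, with $a_i\geq0$, minimize $\chi_Y$. They form a compact set, since $\partial$ is bounded on $\Sigma$ and injective on $\RR^T$. Let $c'$ be one of them with $\sum a_i$ maximal. Then $c'$ cannot move along any $e_i$, so movability gives $c'+\epsilon f\in\Sigma$. This point still minimizes $\chi_Y$ and has fewer free edges outside $T$, a contradiction.
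\end{proof}

\begin{theorem}\label{T:comb}
Let $\Sigma$ be a movable and $\ell$-separated periodic complex. Then $\s_Y:=\min_\Sigma\chi_Y$ defines a V-stability condition with $\Sigma\subseteq\Sigma(\s)$. If $\Sigma(\s)$ is movable, then $\Sigma=\Sigma(\s)$.
\end{theorem}

We will see in the proof of Theorem \ref{T:smooth-V} that $\Sigma(\s)$ is always movable.

\begin{proof}
By Lemma \ref{L:slide} and Proposition \ref{P:volume}, each slice $\Sigma_T$ is a cube. Its center $c^T$ minimizes $\lfloor c_e\rfloor$ on $\Sigma_T$ for all oriented edges $e$ of $T$ at once. So Lemma \ref{L:slide} gives
\begin{equation}\label{E:center}
\chi_Y(c^T)=\s_Y\qquad\text{for all }Y\in\BCon(T).
\end{equation}
By \eqref{E:cut}, for such $Y$ the number $\theta_Y$ counts the free edges of $c^T$ in $\out(Y)$. Hence it is $0$ or $1$.

Given a triangle, build $T$ from spanning trees of the three graphs $\Gamma[Y_i]$, an edge from $Y_1$ to $Y_3$ and an edge from $Y_2$ to $Y_3$. These edges exist because $Y_2^\co$ and $Y_1^\co$ are connected. Then $Y_1,Y_2\in\BCon(T)$, and \eqref{E:add} and \eqref{E:center} give
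\[
\s_{Y_3^\co}\leq\chi_{Y_3^\co}(c^T)=\s_{Y_1}+\s_{Y_2},\qquad
\s_{Y_3}+\chi\leq\chi_{Y_3}(c^T)+\chi=\s_{Y_1^\co}+\s_{Y_2^\co}.
\]
By Lemma \ref{L:axiom}, $\s$ is a V-stability condition. Clearly $\Sigma\subseteq\Sigma(\s)$.

By \eqref{E:center}, a point $c\in\Sigma(\s)_T$ satisfies $c_e\geq\lfloor c^T_e\rfloor$ for all oriented edges $e$ of $T$. These inequalities define the cube $\Sigma_T$, so $\Sigma(\s)_T=\Sigma_T$. Now suppose that $\Sigma(\s)$ is movable, and consider the cell of one of its maximal cubes. Its free edges contain no cycle, since moving along a free edge leads into a larger cube. So they lie in a spanning tree $T$, and a translate of the cell meets $\Sigma(\s)_T=\Sigma_T$. The cube is therefore contained in $\Sigma$.
\end{proof}

\section{Compactified Jacobians}\label{Sec:cJ}

\subsection{Good moduli spaces}

For a DVR $A$ with uniformizer $\pi$, put $\Theta_A:=[\mathbb A^1_A/\Gm]$ and $\ST_A:=[\Spec(A[u,w]/(uw-\pi))/\Gm]$, where $u$ and $w$ have weights $1$ and $-1$. Each has a unique closed point $0$. A stack over a scheme $S$ is \emph{$\Theta$-complete} if, for every DVR $A$ over $S$, every $S$-morphism to it from $\Theta_A\setminus0$ extends uniquely over $0$. It is \emph{S-complete} if the same holds for $\ST_A$. Uniqueness is automatic when the diagonal is affine.

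\begin{fact}\label{F:gms}
Let $\Y$ be an algebraic stack of finite type over a noetherian scheme $S$, with affine diagonal and linearly reductive stabilizers.
\begin{enumerate}
\item \cite[Thm.~5.4]{AHLH} The stack $\Y$ has a good moduli space separated over $S$ if and only if it is $\Theta$-complete and S-complete. This space is of finite type \cite[Thm.~6.3.3]{Alp2} and commutes with base change \cite[Prop.~4.7]{Alp1}.
\item \cite[Thm.~A.8]{AHLH} Suppose that $\Y$ has a good moduli space proper over $S$. For a DVR $A$ over $S$ with fraction field $K$, every point of $\Y(K)$ extends to $A$ after an extension of DVRs.
\item \cite[Tag 0CQM]{Stacks} Conversely, a separated good moduli space of $\Y$ is proper if this extension property holds for the $K$-points of a dense open substack of $\Y$.
\end{enumerate}
\end{fact}

This applies to quasi-compact open substacks of $\TF^d_X$ and $\TF^d_{\X/\Delta}$. Indeed, the stack of coherent sheaves is locally of finite type with affine diagonal \cite[Tags 0DLY, 0DLZ]{Stacks}, and the sheaves in question have tori as automorphism groups.

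\subsection{Torsion-free sheaves and chains}

From now on $\Gamma$ is the dual graph of $X$, and we identify subcurves with subsets of $V$. Let $\nu:\wt X=\coprod_v\wt X_v\to X$ be the normalization. An oriented edge $e$ determines a point $p_e\in\wt X_{s(e)}$, and $p_e,p_{\ov e}$ are the two points over the corresponding node. For $I\in\TF^d_X$, let $\wt I$ be the line bundle $\nu^*I/\text{torsion}$. The following description is classical.

\begin{fact}\label{F:orbits}(see \cite[Sec.~12]{OS}, \cite[Sec.~5]{MV})
The sheaf $I$ is the subsheaf of $\nu_*\wt I$ obtained by gluing the two fibers of $\wt I$ over each node where $I$ is free. The orbits of the generalized Jacobian $\Pic^{\underline0}_X$ form a locally finite stratification of $\TF^d_X$. They are classified by the set of free nodes and the multidegree of $\wt I$, subject only to $\deg I=d$. The closure of an orbit consists of the orbits obtained by making some free nodes non-free and, for each of these, lowering the degree by $1$ on one of its two branches.
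\end{fact}

We call a chain $c$ a \textbf{position} of $I$ if its free edges are the nodes where $I$ is free, and $\mu_v(c)=\chi(\wt I|_{\wt X_v})$ for all $v$. Then \eqref{E:chi} gives
\[
\chi(I_W)=\chi_W(c)\qquad\text{for all }W\subseteq V .
\]
Adding an integral chain $z$ to $c$ adds $\partial z$ to $\mu(c)$. So every sheaf has a position, and the orbits correspond bijectively to the cells modulo $H$. For a free edge $e$, passing from $c$ to $c+\epsilon e$ makes $e$ non-free and lowers $\mu_{t(e)}$ by $1$. Thus specializing a sheaf corresponds to moving from a face of a cube into its interior. It follows that
\[
\Sigma\longmapsto U(\Sigma):=\{I\in\TF_X^d:\ I\text{ has a position in }\Sigma\}
\]
is a bijection from periodic complexes to nonempty quasi-compact open unions of orbits. Moreover $U(\Sigma(\s))=\ov\J_X(\s)$. Sheaves defined over an extension of $k$ are always considered over its algebraic closure.

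We also need Langton's description of the limits of a sheaf \cite{Lan}. Consider a flat family of curves with special fiber $X$ over a DVR with uniformizer $\pi$ and fraction field $K$. Let $\I$ be a flat family of torsion-free rank-$1$ sheaves on it, with special fiber $\I_0$, and let $\xi_v$ be the generic point of the component $X_v$. A local section $\phi$ of $\I_K$ that lies in the stalks $\I_{\xi_v}$ is a section of $\I$. Indeed, if $\pi^n\phi\in\I$ with $n>0$, then its image in $\I_0$ vanishes generically, hence vanishes, and so $\pi^{n-1}\phi\in\I$. The local ring at $\xi_v$ is a DVR with uniformizer $\pi$. Therefore any family with the same generic fiber as $\I$ has stalks $\pi^{-g(v)}\I_{\xi_v}$ for some $g\in\ZZ^V$, and it is determined by $g$. We denote it by $\I(g)$.

\begin{proposition}\label{P:movable}
A nonempty compactified Jacobian stack $\ov\J_X^d$ equals $U(\Sigma)$ for a movable periodic complex $\Sigma$.
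\end{proposition}

The argument that $\ov\J_X^d$ is a union of orbits follows \cite[Lemma 7.2]{PT2} and \cite[Sec.~4.3]{FPV2}.

\begin{proof}
Let $I$ have position $c$. Use $I$ to identify the two fibers of $\wt I$ over each free node. Let $A\supset k$ be a DVR, and take $z_e\in K^*$ with $z_{\ov e}=z_e^{-1}$. Let $I^z\subseteq\nu_*\wt I\otimes A$ be the sheaf of sections $\phi$ such that
\[
\phi(p_{\ov e})=z_e\,\phi(p_e)\qquad\text{for every free }e .
\]
Orienting the edges so that $z_e\in A$ exhibits $I^z$ as the kernel of a surjection of $A$-flat sheaves. So it is a family in $\TF^d_X$. Its generic fiber is in the orbit of $I$, and its special fiber has position $c+\epsilon\val(z)$. Multiplying by $\pi^{g(v)}$ on $\wt X_v$ gives $I^z(g)\cong I^{z\pi^{\delta g}}$.

Suppose that the orbit of $I$ meets $\ov\J^d_X$. As $\Pic^{\underline0}_X$ is irreducible, we can choose $A$ and a line bundle $\mathcal M$ on $X_A$, trivial on the special fiber, with $I\otimes\mathcal M_K\in\ov\J^d_X$. By Fact \ref{F:gms}(2), after extending $A$, the special fiber of some $I^{\pi^{\delta g}}\otimes\mathcal M$ lies in $\ov\J^d_X$. It is also the special fiber of $I^{\pi^{\delta g}}$, whose generic fiber is $I_K$. By openness, $I\in\ov\J^d_X$. So $\ov\J_X^d$ is a union of orbits. It is quasi-compact because its good moduli space is, hence it is some $U(\Sigma)$.

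Now let $c\in\Sigma$, let $\gamma$ be an oriented cycle, and take $z_e=\pi^{\gamma_e}$. By Fact \ref{F:gms}(2), there are a ramification index $n\geq1$ and a $g$ with $c+\epsilon(n\gamma+\delta g)\in\Sigma$. The sum of $\delta g$ along $\gamma$ is $0$, so $n\gamma+\delta g$ is positive on some $e\in\gamma$. As $\Sigma$ is a union of cubes, $c+\epsilon e\in\Sigma$.
\end{proof}

\subsection{Limits in a smoothing}

Let $\X\to\Delta=\Spec R$ be a one-parameter smoothing. Its completed local ring at the node $e$ is $\widehat R[[x,y]]/(xy-\pi^{\ell_e})$ for some $\ell_e\geq1$. An extension of DVRs multiplies $\ell$ by the ramification index, so it does not change $\ell$-equivalence.

\begin{lemma}\label{L:limits}
Assume that $R$ is complete. To each $\I\in\TF^d_{\X/\Delta}(R)$ one can attach a rational position $c(\I)$ of $\I_0$, defined modulo $H$ and unchanged by finite extensions of $R$, so that:
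\begin{enumerate}
\item for every $g\in\ZZ^V$, the family $\I(g)$ exists and $c(\I(g))=c(\I)+\delta g/\ell$;
\item every line bundle of degree $d$ on $\X_\eta$ extends to some $\I$;
\item every rational chain has the form $c(\I)$ after a finite extension of $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
The surface $\X$ is normal. The families of torsion-free rank-$1$ sheaves are its reflexive sheaves of rank $1$, that is, the sheaves $\O(D)$ for Weil divisors $D$. This gives (2).

At a node, let $x$ be the coordinate on the branch $p_e$, and let $B=\{x=\pi=0\}$ be the other branch. The singularity has type $A_{\ell_e-1}$, so the class group of the completed local ring is generated by $B$, and $\dv x=\ell_eB$. In particular every $D$ is $\QQ$-Cartier. Let $\wt D$ be the $\QQ$-divisor on $\wt X$ given on $\wt X_v$ by the pull-back of $D-\operatorname{ord}_{X_v}(D)\dv\pi$. Let $m_e$ be its coefficient at $p_e$. For $I=\O(D)_0$ we claim that
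\[
\wt I=\O(\lfloor\wt D\rfloor),\qquad m_e+m_{\ov e}\in\ZZ,\qquad I\text{ is free at }e\iff m_e\in\ZZ .
\]
Here $\wt I$ is viewed as a sheaf of rational functions, by multiplying by $\pi^{\operatorname{ord}_{X_v}(D)}$ and restricting to $\wt X_v$. The claims can be checked formally locally. They hold for Cartier divisors and are unaffected by adding one. So we may take $D=-jB$ with $0<j<\ell_e$. Then $m_e=-j/\ell_e=-m_{\ov e}$, and $\O(D)=(x,\pi^j)$ is not free. This ideal restricts to $(x)$ on the branch $p_e$, while $\pi^{-j}(x,\pi^j)=(\pi^{\ell_e-j}/y,1)$ restricts to $(1)$ on the other branch. The claims follow.

Define $c(\O(D))$ as the position $c$ of $I$ with $c_e\equiv m_e\pmod\ZZ$. It is unchanged by base change, because $\wt D$ is. We have $\I(g)=\O(D+\sum g(v)X_v)$, and this twist adds $(\delta g)_e/\ell_e$ to each $m_e$. This gives (1).

For (3), extend $R$ so that all $\ell_ec_e$ are integers. For $0<j<\ell_e$, the section $(x,y)=(\pi^j,\pi^{\ell_e-j})$ is locally equal to $\dv(x-\pi^j)-jB$. So a sum of such sections gives the required fractional parts $m_e$. Adding multiples of sections through smooth points then gives the required multidegree.
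\end{proof}

\begin{proposition}\label{P:separated}
Let $\Sigma$ be a periodic complex. If $\U:=U(\Sigma)\cup\J^d_{\X_\eta}$ is S-complete over $\Delta$, then $\Sigma$ is $\ell$-separated.
\end{proposition}
\begin{proof}
Let $c$ and $c'=c+\delta g/\ell$ lie in $\Sigma$. Cells are defined by rational linear conditions, so we may assume that $c$ and $g$ are rational without changing the two cells. After extending $R$, we may assume that $R$ is complete, $g$ is integral and $c=c(\I)$.

The families $\I$ and $\I(g)$ define a map $\ST_R\setminus0\to\U$. It extends to a $\Gm$-equivariant family $\F$ in $\U$ over $R[u,w]/(uw-\pi)$. This family restricts to $\I$ at $(u,w)=(1,\pi)$ and to $\I(g)$ at $(\pi,1)$, and $\F[1/\pi]=\I_K[u^{\pm1}]$. Over $\O_{\X,\xi_v}[u,w]/(uw-\pi)$ it is a graded invertible module. By the graded Nakayama lemma, it has a homogeneous generator $\phi_vu^{n_v}$. The two restrictions show that $\phi_v$ generates $\I_{\xi_v}$ and that $n_v=-g(v)$.

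Let $0<a<1$ be rational. Pull $\F$ back along $(u,w)=(\pi^a,\pi^{1-a})$, over an extension of $R$. The result has the generic fiber of $\I$ and the stalks $\pi^{-ag(v)}\I_{\xi_v}$. By Lemma \ref{L:limits}, its special fiber has position $c+a(c'-c)$. But this special fiber is $\F_{(0,0)}\in U(\Sigma)$ for every $a$. So the rational points of the open segment from $c$ to $c'$ lie in $\Sigma$ and all have the same free edges. The open segment thus lies in one cell of $\Sigma$, whose closure contains $c$ and $c'$.
\end{proof}

\subsection{V-compactified Jacobians}

\begin{theorem}\label{T:V-smooth}
Let $\s$ be a V-stability condition and $\X/\Delta$ a one-parameter smoothing. Then $\U:=\ov\J_X(\s)\cup\J^d_{\X_\eta}$ is open in $\TF^d_{\X/\Delta}$ and has a good moduli space proper over $\Delta$. In particular $\ov\J_X(\s)$ is a compactified Jacobian stack. It determines $\s$.
\end{theorem}
\begin{proof}
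By Corollary \ref{C:Sigma-s}, the stack $\U$ is open and of finite type, and $\ov\J_X(\s)$ determines $\s$.

\smallskip
\underline{Step I:} $\U$ is $\Theta$-complete and S-complete.

Let $A$ be a DVR over $R$, with uniformizer $\varpi$ and fraction field $K$. A family over $\Theta_A\setminus0$ or $\ST_A\setminus0$ extends over $0$ as a flat family of coherent sheaves, by the Rees construction \cite[Sec.~7.2]{AHLH}. We recall this construction, and then show that the fiber at $0$ lies in $\U$.
\begin{itemize}
\item A map $\Theta_A\setminus0\to\U$ is a family $\I\in\U(A)$ with a finite decreasing filtration $F_K^\bullet$ of $\I_K$ such that $I':=\Gr\I_K$ lies in $\U$. The extension is given by the subsheaves $F^n_K\cap\I$, which have $A$-flat quotients. Its fiber at $0$ is the graded sheaf of $I:=\I_0$ for the induced filtration $F^\bullet$. If $K$ lies over $\eta$, the curve over $K$ is integral, so the filtration has a single jump and we are done. Otherwise $A$ is a $k$-algebra. By flatness, $I/F^n$ has the same Euler characteristic and generic ranks as the subsheaf $\bigoplus_{m<n}\Gr^m\I_K$ of $I'$.
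\item A map $\ST_A\setminus0\to\U$ is a pair $\I,\I'\in\U(A)$ with the same generic fiber. The extension is $\bigoplus_n\mathcal E_nu^{-n}$, where $\mathcal E_n:=\I\cap\varpi^n\I'$. The sheaves $F^n:=\mathcal E_n/\varpi\mathcal E_{n-1}$ form a finite decreasing filtration of $I:=\I_0$. The sheaves $F'_n:=\mathcal E_n/\mathcal E_{n+1}$ form a finite increasing filtration of $I':=\I'_0$. Both have graded pieces $\mathcal E_n/(\mathcal E_{n+1}+\varpi\mathcal E_{n-1})$, whose sum is the fiber at $0$. If the closed point of $\Spec A$ lies over $\eta$, then $\I'=\varpi^m\I$ for some $m$ and we are done. Otherwise $I$ and $I'$ are sheaves on $X$, and $I/F^n$ has the same Euler characteristic and generic ranks as $F'_{n-1}\subseteq I'$.
\end{itemize}
In both remaining cases, $I$ and $I'$ lie in $\ov\J_X(\s)$, and each $I/F^n$ has the Euler characteristic and generic ranks of a subsheaf $N_n\subseteq I'$. Let $W_n$ be the subcurve on which this rank is $1$. Then $I_{W_n}$ is $I/F^n$ modulo torsion, and $N_n$ has finite colength in $\ker(I'\to I'_{W_n^\co})$. So
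\[
\chi(I_{W_n})\leq\chi(I/F^n)=\chi(N_n)\leq\chi-\chi(I'_{W_n^\co}).
\]
By Lemma \ref{L:cut}, equality holds throughout. Hence $I/F^n=I_{W_n}$, and $\Gr I=\bigoplus_n\ker(I_{W_{n+1}}\to I_{W_n})$ is torsion-free of rank $1$. If $I$ has position $c$, then $\Gr I$ has position $c+\epsilon\sum_n\out(W_n)$. The $W_n$ are nested, so moving along one $\out(W_n)$ changes none of the $\chi_{W_m}$. Repeated use of Lemma \ref{L:cut} now gives $\Gr I\in\ov\J_X(\s)$.

\smallskip
\underline{Step II:} properness.

By Step I and Fact \ref{F:gms}(1), $\U$ has a separated good moduli space. By Proposition \ref{P:separated}, $\Sigma(\s)$ is $\ell$-separated. Its slices are nonempty, so it is $\ell$-complete by Proposition \ref{P:volume}.

The substack $\J^d_{\X_\eta}$ is dense in $\U$, because line bundles are dense in $\TF^d_X$ and the Picard stack is smooth over $\Delta$. By Fact \ref{F:gms}(3), it suffices to extend a degree-$d$ line bundle on $\X_K$, where $K$ lies over $\eta$ and is the fraction field of a DVR $A$ over $R$. This is clear if $\X_A$ is smooth over $A$. Otherwise, enlarge $A$ to be complete with algebraically closed residue field, and extend the line bundle to some $\I$ by Lemma \ref{L:limits}. There is a $g$ with $c(\I)+\delta g/\ell\in\Sigma(\s)$. We can take $g$ rational, and then integral after a further extension of $A$. The family $\I(g)$ lies in $\U$.
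\end{proof}

\subsection{Smoothable compactified Jacobians}

\begin{theorem}\label{T:smooth-V}
Let $\ov\J^d_X$ be a compactified Jacobian stack. Suppose that $\ov\J^d_\X$ has a good moduli space proper over $\Delta$ for some one-parameter smoothing $\X/\Delta$. Then
\[
\s_Y:=\min\{\chi(I_Y):\ I\in\ov\J^d_X\}
\]
defines a V-stability condition, and $\ov\J^d_X=\ov\J_X(\s)$.
\end{theorem}
\begin{proof}
The good moduli space surjects onto $\Delta$, so $\ov\J^d_X$ is nonempty. By Proposition \ref{P:movable}, it is $U(\Sigma)$ with $\Sigma$ movable. By Fact \ref{F:gms}(1) and Proposition \ref{P:separated}, $\Sigma$ is $\ell$-separated. So $\s$ is a V-stability condition by Theorem \ref{T:comb}. By Theorem \ref{T:V-smooth} and Proposition \ref{P:movable}, the complex $\Sigma(\s)$ is movable. The last part of Theorem \ref{T:comb} gives $\Sigma=\Sigma(\s)$.
\end{proof}

\section{An example}\label{Sec:Ex}

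Without smoothability, a slice can consist of several cubes, even of different dimensions. We illustrate this with a non-fine variant of the examples of Pagani--Tommasi \cite[Sec.~3]{PT1}.

Let $X$ be a cycle of three smooth rational curves. Orient $\Gamma$ cyclically, so that $C=\RR^3$ and $H=\ZZ(1,1,1)$. Let $\Sigma$ be the union of the $H$-translates of the following segments and squares:
\[
\begin{array}{lll}
{[1,3]}\times\{0\}\times\{0\},\quad & \{4\}\times[1,3]\times\{0\},\quad & \{4\}\times\{4\}\times[1,3],\\[2pt]
{[3,4]}\times[0,1]\times\{0\},\quad & \{4\}\times[3,4]\times[0,1],\quad & [4,5]\times\{4\}\times[3,4].
\end{array}
\]
Computing $(c_1-c_3,c_2-c_3)$ at the vertices shows that, modulo $H$, the nine maximal cubes form a closed chain. The highest vertex of each is the lowest vertex of the next, and there are no other intersections.

The open substack given by one maximal cube is $[Z_1\times Z_2\times Z_3/\Gm^3]$. Here $Z_e$ parametrizes the gluing at the node $e$: it is $\Gm$ if the $e$-th side of the cube is a point, and $\{xy=0\}$ if it is an interval. The invariants are generated by the products of the gluing parameters around the cycle in the two directions. So the good moduli space of this chart is a pair of affine lines meeting at a node. The preimages of the two punctured lines are the orbits given by the lowest and the highest vertex. The nine charts therefore glue, and $U(\Sigma)$ has a cycle of nine rational curves as its good moduli space.

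Thus $U(\Sigma)$ is a connected compactified Jacobian stack. Each slice consists of two points and two segments. By Propositions \ref{P:separated} and \ref{P:volume}, the stack does not extend properly over any smoothing.

The three squares provide, for every $Y\in\BCon(X)$, a sheaf of the form $I_Y\oplus I_{Y^\co}$ in $U(\Sigma)$. Yet no sheaf in $U(\Sigma)$ is non-free at all three nodes. The lower bound in \cite[Thm.~B(1)]{FPV2}, applied to the spanning subgraph without edges, would produce such a sheaf. That bound therefore appears to need an additional hypothesis.

\end{document}
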